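# A Discontinuous Phase Transition for an Attractive Two-Sex Particle System in One Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

This work asks whether the equilibrium density of a spatial population can jump at the critical birth rate. We consider attractive, translation invariant, finite range particle systems in which the empty state is absorbing and every particle dies at rate at least 1. A jump has long been predicted for some such systems in two or more dimensions, and has been conjectured to be impossible in one dimension.

We construct a nearest neighbour system on $\mathbb Z$ whose density does jump. It has male and female particles, which disperse in opposite directions. We show that it dies out for every birth rate below the critical value $\lambda_c$ of the one-sided contact process, and that it has a nontrivial stationary distribution at $\lambda_c$ itself. Adding births that need two parents leaves the critical value unchanged and makes the jump as close to 1 as we like. Survival is proved with good events on a sequence of doubling scales, whose failure probabilities are summable by an inequality of Kesten and Hammersley.

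# Chapter 1. Introduction and Overview

Consider a particle system on $\mathbb Z^d$, with a birth parameter $\lambda$, that meets the following requirements:

- **PM 1.** Each site has finitely many states, and the rates are translation invariant and of finite range.
- **PM 2.** The system is attractive, and increasing in $\lambda$.
- **PM 3.** The empty state is absorbing, and every particle dies at rate at least 1, whatever its surroundings.

Let $\rho(\lambda)$ be the density of occupied sites in the largest stationary distribution. We call the phase transition *discontinuous* if $\rho$ is positive at the critical value $\inf\{\lambda:\rho(\lambda)>0\}$. Requirement (PM 3) rules out the two familiar sources of jumps. The Ising model in a field has no absorbing state, and in the biased voter model the full state is absorbing too.

The problem is whether a system satisfying (PM 1–3) can have a discontinuous transition, and in particular whether this can happen for $d=1$. We show that it can. Independent copies of our system on parallel lines then give an example in every dimension.

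Chapter 2 reviews earlier work, defines the model and states the result. Chapter 3 proves the facts we need about the one-sided contact process. Chapter 4 establishes extinction below the critical value and survival at it.

# Chapter 2. The Particle Model

Our model resembles the diploid models of [Yu 2005]. There each site has a male nest and a female nest, the two sexes may move on separate floors, and a birth needs a parent of each sex. We take the language of nests and floors from that thesis, and adapt its two-parent births in rule 4 below. There are two further similarities. The first is that sexes which move separately and interact only through births still form an attractive system. The second is that both proofs of survival show that transport and reproduction recreate a fixed pattern, and then iterate.

In [Yu 2005] the transport is rapid stirring and the pattern is a profile for the limiting PDE. Here the transport is a critical contact process and the pattern is a grid of paths. Continuity of the transition is not considered in [Yu 2005].

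The contact process dies out at its critical value [Bezuidenhout and Grimmett 1990], so by duality its transition is continuous. For general attractive spin systems, survival from a finite set is an open condition on the rates [Bezuidenhout and Gray 1994]. Without duality, this does not decide whether $\rho$ is continuous.

When births need two parents, the mean-field equation has a jump. Simulations of the quadratic contact process on $\mathbb Z^2$ also show one [Liu, Guo and Evans 2007]. Discontinuity has been proved for threshold contact processes on trees and random regular graphs [Fontes and Schonmann 2008], [Chatterjee and Durrett 2013]. On $\mathbb Z^d$, a jump appears in the limit of infinitely fast stirring [Durrett and Neuhauser 1994]. For a fixed stirring rate, however, a limit argument of this kind leaves a window of birth rates uncontrolled, and continuity is decided inside that window.

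The case $d=1$ has been disputed since [Dickman and Tomé 1991] reported a jump in simulations of the triplet creation model. [Hinrichsen 2000] argued that this was a transient effect. He conjectured that a one-dimensional system with a fluctuating active phase cannot have a discontinuous transition unless it has conservation laws, long range interactions, macroscopic currents or special boundary conditions. The simulations in [Park 2009] support him. More recently, [Durrett 2026a] announces a discontinuous transition for pair and triplet creation under fast stirring, using the limiting PDE, while [Durrett 2026b] finds that these models die out at the critical value when there is no stirring.

Our theorem is independent of these works. It involves no limit in the rates, identifies the critical value exactly, and constructs a stationary distribution at that value. We know of no earlier result of this kind for a system satisfying (PM 1–3), in any dimension.

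The closest earlier mechanism is jamming percolation [Toninelli, Biroli and Fisher 2006], [Toninelli and Biroli 2008]. In that static planar model, critical oriented percolation paths in two directions hold each other up on growing scales, and we borrow this picture. Their argument uses a power law bound on the width of critical clusters, later proved in [Duminil-Copin, Tassion and Teixeira 2018]. We use instead a second moment argument from [Kesten 1973] and [Hammersley 1974].

## 2.1 Description of the Two-Sex Particle Model

Write $\sigma=+1$ for male and $\sigma=-1$ for female. Each site $x\in\mathbb Z$ has four *nests*, a fast one and a slow one for each sex. The nests of one kind make up a *floor*.

A fast nest has state $f^\sigma(x)\in\{0,1\}$, meaning empty or occupied. A slow nest has state $s^\sigma(x)\in\{0,1,2\}$, meaning empty, occupied by a *virgin*, or occupied by a *mated* particle. We write
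$$\xi(x)=(f^+(x),s^+(x),f^-(x),s^-(x)).$$

Fix $\beta\ge0$ and an integer $R\ge0$, and let $\lambda>0$. The following happens for each site $x$ and each sex $\sigma$.

1. **Death.** A slow particle dies at rate 1, and a fast particle at rate 2.
2. **Slow birth.** At rate $\lambda$, $s^\sigma(x+\sigma)$ is replaced by $\max(s^\sigma(x+\sigma),s^\sigma(x))$.
3. **Fast birth.** At rate $2\lambda$, if $f^\sigma(x)=1$ or $s^\sigma(x)=2$, then $f^\sigma(x+\sigma)$ is set to 1 and $s^\sigma(x+\sigma)$ is replaced by $\max(s^\sigma(x+\sigma),1)$.
4. **Two-parent birth.** At rate $\beta\lambda$, if $x$ holds a particle of sex $\sigma$ and some site within distance $R$ of $x$ holds a particle of the other sex, then $f^\sigma(x+\sigma)$ is set to 1 and $s^\sigma(x+\sigma)$ to 2.
5. **Mating.** If a birth leaves a site holding both sexes, then every virgin at that site becomes mated, as part of the same transition.

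Thus males disperse to the right and females to the left. Fast particles produce virgins, virgins become mated on meeting the other sex, and mated particles produce fast ones. Neither sex can complete this life cycle alone.

Rule 5 leaves 20 possible states at a site. For $\beta=0$ the interaction is nearest neighbour, and this case already gives the discontinuity.

There is no conserved particle number. The rules are unchanged if we reflect $\mathbb Z$ and exchange the sexes, so the population has no net drift, although each sex separately has one.

## 2.2 Graphical Construction

We use independent Poisson processes. Each slow nest receives death marks at rate 1, and each fast nest at rate 2. From $x$ to $x+\sigma$ we draw slow arrows at rate $\lambda$, fast arrows at rate $2\lambda$, and two-parent arrows at rate $\beta\lambda$. At each mark or arrow we apply the corresponding rule. Since the rates are bounded and of finite range, this defines a Feller process $\xi_t$ (see Chapter 2 of [Durrett 1995]). Almost surely, no two marks or arrows occur at the same time.

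Order configurations coordinatewise. Each rule is an order preserving map, and no birth lowers a coordinate. So the system is attractive and increasing in $\lambda$, and (PM 1–3) hold. The largest configuration has $\xi(x)=(1,2,1,2)$ for all $x$. We call it the *full* state.

An *open path* on a floor is a right continuous path that runs forward in time, jumps only along arrows of that floor, and meets no death mark of that floor. Here slow arrows belong to slow floors and fast arrows to fast floors. We call a path *occupied* (or *mated*) at time $t$ if the nest it visits at that time is. By rules 1–3, an open path that is occupied stays occupied, and one that is mated stays mated.

The marks and arrows on the slow male floor are those of the *one-sided contact process* with birth rate $\lambda$. The fast male floor is a copy run at twice the speed, and the female floors are mirror images of the male ones. We write $\lambda_c$ for the critical value of this contact process, defined precisely in Chapter 3.1.

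**Theorem 2.2.1.** *Let $\beta\ge0$ and $R\ge0$ be arbitrary.*

*(a) If $\lambda<\lambda_c$, then from any initial state, almost surely each site is empty at all large times. In particular $\rho(\lambda)=0$.*

*(b) $\rho(\lambda_c)>0$.*

*(c) For each $\epsilon>0$, we have $\rho(\lambda_c)>1-\epsilon$ if $R$ and then $\beta$ are chosen sufficiently large.*

*(d) If $\lambda=\lambda_c$, every finite initial population dies out almost surely.*

The usual argument against a jump in $d=1$ treats the two ends of a long empty interval as independent interfaces. It fails here because such an interval is refilled from the inside. Males enter from the left, females enter from the right, and the life cycle restarts where they meet. Below $\lambda_c$ they are exponentially unlikely to get that far. At $\lambda_c$ they can cross an interval of any length.

# Chapter 3. Results on a Single Floor

In this chapter all paths lie on the slow male floor. The letters $C$ and $\gamma$ denote positive constants that may change from line to line.

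## 3.1 The Critical Value

As in [Durrett 1980], we study the right edge
$$r_t=\max\{y:\text{ there is an open path from }(x,0)\text{ to }(y,t)\text{ for some }x\le0\}.$$

Let $N_t$ be the position of a walker that starts at 0, ignores death marks, and takes every arrow it meets. Then $N_t$ is Poisson with mean $\lambda t$, and $r_t\le N_t$. Also, $r_t$ is at least the largest $x\le0$ with no death mark in $[0,t]$. Hence $E|r_t|<\infty$.

Filling all sites to the left of $r_t$ at time $t$ gives
$$r_{t+s}\le r_t+r_s', \tag{3.1}$$
where $r'_s$ has the law of $r_s$ and is independent of the marks and arrows up to time $t$. Define
$$v(\lambda)=\inf_{t>0}\frac{Er_t}{t}\in[-\infty,\lambda],\qquad \lambda_c=\inf\{\lambda:v(\lambda)\ge0\}.$$

**Lemma 3.1.1.** *If $a>v(\lambda)$, then for all $z\ge0$,*
$$P(r_s\ge as+z\text{ for some }s\ge0)\le Ce^{-\gamma z}.$$

*Proof.* Pick $t_0$ with $Er_{t_0}<at_0$. Since $r_{t_0}$ is integrable and bounded above by a Poisson variable, there is $\gamma>0$ such that
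$$\kappa=Ee^{\gamma(r_{t_0}-at_0)}<1.$$
Refill the half line at times $t_0,2t_0,\ldots$, as in (3.1). For $s\in[nt_0,(n+1)t_0]$ this gives $r_s\le S_n+N^{(n)}$. Here $S_n$ is a sum of $n$ independent copies of $r_{t_0}$, and $N^{(n)}$ is a copy of $N_{t_0}$ independent of $S_n$. By Markov's inequality, the probability in the lemma is at most
$$\sum_{n\ge0}\kappa^n\,e^{\gamma|a|t_0}\,E\big[e^{\gamma N_{t_0}}\big]\,e^{-\gamma z}.\qquad\blacksquare$$

**Corollary 3.1.2.** *If $\lambda<\lambda_c$, the probability that an open path of duration $t$ starts at $(0,0)$ is at most $Ce^{-\gamma t}$.*

*Proof.* Choose $a$ with $v(\lambda)<a<0$. Paths never move left, so such a path forces $r_t\ge0=at+|a|t$. Apply Lemma 3.1.1 with $z=|a|t$. $\blacksquare$

## 3.2 Paths at the Critical Value

**Lemma 3.2.1.** *Suppose $v=v(\lambda)\ge0$. Let $\delta>0$, $t_0>0$ and $t_k=2^kt_0$. Let $D(t)$ be the event that some open path $\pi$ satisfies*
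$$|\pi(s)-vs|\le\delta t\quad\text{for all }s\in[0,t].$$
*Then $\sum_kP(D(t_k)^c)<\infty$.*

*Proof.* We may assume $\delta<1$. Put $\eta=\delta/4$.

**Step 1: The edge is rarely late.** This step is the argument of Kesten and Hammersley. Let $X_t=(r_t+t)^+$. Then $EX_t^2<\infty$ and $EX_t\ge(v+1)t$. By (3.1), $X_{2t}\le X_t+X'_t$, where $X_t'$ is an independent copy of $X_t$. These variables are nonnegative, so
$$EX_{2t}^2\le2EX_t^2+2(EX_t)^2=4EX_t^2-2\operatorname{Var}X_t.$$
With $q_k=E(X_{t_k}/t_k)^2$, this reads
$$q_{k+1}\le q_k-\tfrac12\operatorname{Var}(X_{t_k}/t_k).$$
Therefore $\sum_k\operatorname{Var}(X_{t_k}/t_k)\le2q_0$.

If $r_t\le(v-\eta)t$, then $X_t\le(v+1-\eta)t\le EX_t-\eta t$. Chebyshev's inequality now gives
$$\sum_kP\big(r_{t_k}\le(v-\eta)t_k\big)\le2q_0/\eta^2. \tag{3.2}$$

**Step 2: A path that arrives on time is nearly straight.** Apply Lemma 3.1.1 with $a=v+\eta$ and $z=\eta t$, both to $r_s$ and to its translates. Outside an event of probability $C(t+2)e^{-\gamma\eta t}$, the following statements hold:

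- $r_s\le vs+2\eta t$ for all $s\le t$.
- For each integer $j\in[0,t]$, every open path whose position at time $j$ is at most $vj-3\eta t$ has position at time $t$ at most
$$vj-3\eta t+(v+\eta)(t-j)+\eta t\le(v-\eta)t.$$

Suppose also that $r_t>(v-\eta)t$, and let $\pi$ be an open path from $(-\infty,0]\times\{0\}$ to $(r_t,t)$. The first statement gives $\pi(s)\le vs+2\eta t$. The second gives
$$\pi(s)\ge\pi(\lfloor s\rfloor)>vs-v-3\eta t.$$
So $D(t)$ occurs, provided $\eta t\ge v$. The lemma follows from this and (3.2). $\blacksquare$

**Proposition 3.2.2.** *We have $1\le\lambda_c\le4$ and $v(\lambda_c)>0$.*

*Proof.* The one-sided contact process survives from a single site when $\lambda>4$ [Holley and Liggett 1978]. By Corollary 3.1.2, $\lambda_c\le4$.

Couple all values of $\lambda$ by thinning arrows. For fixed $t$, the variable $r_t$ depends on finitely many arrows, so it decreases almost surely to its value at $\lambda_c$ as $\lambda\downarrow\lambda_c$. By dominated convergence, $Er_t\ge0$ at $\lambda_c$ for every $t$. Thus $v(\lambda_c)\ge0$, and Lemma 3.2.1 gives $P(D(t_k))\to1$ at $\lambda_c$.

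The expected number of open paths from a given point with duration $t$ and exactly $n$ jumps is
$$e^{-t}(\lambda t)^n/n!. \tag{3.3}$$
Summing over $n$ and over starting points gives $P(D(t))\le(2\delta t+1)e^{(\lambda-1)t}$. Hence $\lambda_c\ge1$.

Now suppose $v(\lambda_c)=0$. The path in $D(t)$ then has at most $2\delta t$ jumps. For small $\delta$, the sum of (3.3) over $n\le2\delta t$ is at most $e^{-t/2}$. So $P(D(t))\le(2\delta t+1)e^{-t/2}\to0$, a contradiction. $\blacksquare$

**Remark 3.2.3.** Our $\lambda_c$ is the usual survival threshold of the one-sided contact process. Below that threshold the survival probability decays exponentially in time [Swart 2018], whereas Lemma 3.2.1 excludes such decay at $\lambda_c$. The reverse inequality is Corollary 3.1.2. The proofs below do not use this remark.

# Chapter 4. Results on the Two-Sex Particle Model

## 4.1 Existence of Stationary Distributions

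Let $\bar\xi_t$ be the process started from the full state. By attractiveness and the Markov property, the probability of any increasing event depending on finitely many sites is nonincreasing in $t$. Such events determine a distribution, so $\bar\xi_t\Rightarrow\bar\xi_\infty$.

The limit is translation invariant, and it is stationary by the Feller property. By attractiveness it dominates every other stationary distribution. Thus
$$\rho(\lambda)=P(\text{site }0\text{ is occupied in }\bar\xi_\infty).$$

## 4.2 Extinction for $\lambda<\lambda_c$

**Lemma 4.2.1.** *Let $\lambda<\lambda_c$. There is $L$ such that, from any initial state in which $[-L,L]$ is empty, site $0$ stays empty forever with probability at least $1/2$.*

*Proof.* Take $L>4R+4$ and put $\ell(t)=(L+t)/2$. Let $\tau$ be the first time a site of $[-R,R]$ is occupied. If $\tau<\infty$, then at time $\tau$ either a male is born at $-R$ or a female is born at $R$. We bound the probability of the first alternative. The second is its mirror image.

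**Step 1: The females on the left recede.** Define $Z_t$ by $Z_0=-L-1$ and the following rule. The process waits at its current site until both female nests there have received a death mark since its arrival, and then steps to the left.

Females are born only from the right. By induction on the steps of $Z$, there is no female in $(Z_t,R]$ for $t<\tau$. On the first alternative this also holds at $t=\tau$.

The waiting times of $Z$ are independent and identically distributed, with mean $7/6<2$. By the strong law of large numbers, the event
$$A=\{Z_t\le-\ell(t)\text{ for all }t\ge0\}$$
has probability tending to 1 as $L\to\infty$. On $A$ and the first alternative, no male mates and no male is created by a two-parent birth in
$$Q=\{(y,t):\ 0\le t\le\tau,\ \ -\ell(t)+R+1<y\le-R\}.$$

**Step 2: Tracing the ancestry.** Give mated slow males rank 1, fast males rank 2, and virgin males rank 3. Within $Q$, a male nest can acquire a nonzero state only through a slow or fast arrow. By rules 2 and 3, the parent's rank is then at most the child's.

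Follow the ancestry of a male born at $(-R,\tau)$ backward for as long as it stays in $Q$. It cannot reach time 0 inside $Q$, because $[-L,L]$ was empty then. Let $s$ be the time at which it leaves $Q$, and let $-n$ be its position at time $s$, after any jump. Then $n\ge\ell(s)-R-2$, so
$$n\ge L/2-R-2\qquad\text{and}\qquad s\le2n.$$

Along this ancestry the rank never decreases as time runs forward, and each stretch of constant rank is an open path. So the following event occurs.

$B_n$: *Some trajectory starts at site $-n$ at a time in $[0,2n]$, ends at site $-R$, and consists of at most three open paths on male floors, each joined to the next by a fast arrow.*

**Step 3: Estimating $P(B_n)$.** Suppose first that the trajectory has duration at most $3n/100$. Then for some integer $j\in[0,2n]$, a walker that starts at $(-n,j)$ and takes every slow or fast male arrow reaches $-R$ within time $3n/100+1$. Its number of jumps in that time is Poisson with mean
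$$3\lambda(3n/100+1)\le0.36n+12,$$
and it needs $n-R$ jumps. This case has probability at most $Cne^{-\gamma n}$.

Otherwise one of the open paths has duration more than $n/100$. The first such path starts before time $3n$. It therefore contains an open path of duration $n/100-1$ that starts at a site of $[-n,0]$ at an integer time in $[0,3n]$. By Corollary 3.1.2, applied to both male floors, this case has probability at most $Cn^2e^{-\gamma n}$.

Combining the three steps,
$$P(\tau<\infty)\le2P(A^c)+2\sum_{n\ge L/2-R-2}Cn^2e^{-\gamma n}.$$
The right side does not depend on the initial state, and is less than $1/2$ for large $L$. $\blacksquare$

**Proof of Theorem 2.2.1(a).** By attractiveness it suffices to consider $\bar\xi_t$. Call $x$ a *wall* if it is empty at all times $t\ge1$.

With positive probability, during $[0,1]$ every nest in $[-L,L]$ receives a death mark and no arrow points into $[-L,L]$. By Lemma 4.2.1 and the Markov property, 0 is a wall with positive probability. The graphical construction is ergodic under spatial shifts, so almost surely each site $y$ has a wall on either side.

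Let $x<y$ be a wall. After time 1 no male is born at $x+1$, so $x+1$ is eventually free of males for good. The same then holds in turn for $x+2,\ldots,y$. A wall to the right of $y$ removes the females in the same way. $\blacksquare$

## 4.3 Survival for $\lambda=\lambda_c$

Throughout this section $\lambda=\lambda_c$ and $v=v(\lambda_c)>0$. We will establish the following.

**Proposition 4.3.1.** *For each $\epsilon>0$ there is an integer $M$, not depending on $\beta$ or $R$, such that with probability at least $1-\epsilon$ the configuration $\bar\xi_\infty$ has a male in $[-M,-1]$ and a female in $[1,M]$.*

The proof needs three lemmas and is given at the end of the section. The first says that each stage of the life cycle takes place with certainty when two open paths cross.

**Lemma 4.3.2.** *Let $\phi$, $\pi$ and $\psi$ be open paths on the fast male, slow male and fast female floors respectively, all defined on $J=[t_1,t_2]$.*

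*(i) If $\phi$ is occupied on $J$, $\phi(t_1)<\pi(t_1)$ and $\phi(t_2)>\pi(t_2)$, then $\pi$ is occupied at time $t_2$.*

*(ii) If $\psi$ and $\pi$ are occupied on $J$, $\psi(t_1)>\pi(t_1)$ and $\psi(t_2)<\pi(t_2)$, then $\pi$ is mated at time $t_2$.*

*(iii) If $\pi$ is mated on $J$, $\phi(t_1)<\pi(t_1)$ and $\phi(t_2)>\pi(t_2)$, then $\phi$ is occupied at time $t_2$.*

*The mirror statements hold with the sexes exchanged.*

*Proof.* Paths on different floors never jump at the same time, so their difference changes in steps of size one. Moreover $\phi-\pi$ increases only when $\phi$ jumps.

For (i), consider the first time in $J$ at which $\phi=\pi$. Then $\phi$ has just followed a fast arrow from an occupied nest to the site of $\pi$. By rule 3, the slow male nest there is occupied.

For (ii), there is a time in $J$ at which $\psi=\pi$. That site holds both sexes, so its slow male is mated.

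For (iii), consider the first time in $J$ at which $\phi=\pi+1$. Then $\phi$ has just followed a fast arrow out of a site that holds a mated male. By rule 3, $\phi$ is occupied.

In each case the property persists along the open path until time $t_2$. $\blacksquare$

We now define the good events. Label the slow male, fast male, slow female and fast female floors by $c=1,2,-1,-2$ respectively. Put $T_k=2^k$ and
$$\mathcal B_k=\{b\in(T_k/8)\mathbb Z:\ |b|\le24T_k\}.$$
Extend the graphical construction to negative times.

A *$(k,c,b)$-path* is an open path $\pi$ on floor $c$, defined on $[-6T_k,-2T_k]$, such that throughout this interval
$$|\pi(t)-v(b+ct)|\le vT_k/100.$$
We call $t\mapsto b+ct$ its *centre line*. Let $G_k$ be the event that a $(k,c,b)$-path exists for every floor $c$ and every $b\in\mathcal B_k$. On $G_k$ we fix one such path for each pair $(c,b)$. The event $G_k$ does not involve $\beta$ or $R$.

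**Lemma 4.3.3.** $\sum_kP(G_k^c)<\infty$.

*Proof.* The number of pairs $(c,b)$ does not depend on $k$. For a slow floor, apply Lemma 3.2.1 with $t_k=4T_k$ and $\delta=v/800$. For a fast floor, change time by a factor of 2 and apply it with $t_k=8T_k$ and $\delta=v/1600$.

After a translation, and a reflection for the female floors, the lemma provides a path within $vT_k/200+1$ of $v(b+ct)$. The extra 1 comes from rounding the starting point to an integer. For large $k$ this distance is at most $vT_k/100$. $\blacksquare$

The pattern we propagate is the following condition on the process $\xi$:

$(*_k)$ *For $c=\pm2$ and every $b\in\mathcal B_k$ with $|b|\le20T_k$, the $(k,c,b)$-path is occupied throughout $[-3T_k,-2T_k]$.*

**Lemma 4.3.4.** *Suppose $\xi$ is started at or before time $-3T_{k+1}$. On $G_k\cap G_{k+1}$, condition $(*_{k+1})$ implies $(*_k)$.*

*Proof.* Write $T=T_k$. By symmetry it suffices to treat a $(k,2,b)$-path $\phi$ with $|b|\le20T$. Condition $(*_{k+1})$ says that the $(k+1,\pm2,b')$-paths with $b'\in(T/4)\mathbb Z$ and $|b'|\le40T$ are occupied on $[-6T,-4T]$.

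**Step 1: Choosing three paths.** Any closed interval of length $T/4$ contains a multiple of $T/4$. So we can choose $b_0,b_1,b_2\in(T/4)\mathbb Z$ such that each of the numbers
$$(b_0-4T)-(b-8T),\qquad (b_0-6T)-(b_1-12T),\qquad (b_2+10T)-(b_0-5T) \tag{4.1}$$
lies in $[T/4,T/2]$. Then
$$|b_0|\le|b|+4T\le24T,\qquad |b_1|\le|b_0|+6T\le30T,\qquad |b_2|\le|b_0|+15T\le39T.$$
Let $\pi$ be the $(k,1,b_0)$-path, $\phi_1$ the $(k+1,2,b_1)$-path, and $\psi$ the $(k+1,-2,b_2)$-path. Both $\phi_1$ and $\psi$ are occupied on $[-6T,-4T]$.

**Step 2: The paths cross.** The three numbers in (4.1) are distances between centre lines. In order, they are the amounts by which

- $\phi$ lies to the left of $\pi$ at time $-4T$;
- $\phi_1$ lies to the left of $\pi$ at time $-6T$;
- $\psi$ lies to the right of $\pi$ at time $-5T$.

In each pair, the two centre lines approach each other at speed at least 1. So after a further time $T$ they have changed order and are at least $T/2$ apart. Measured in units of $v$, each path stays within $T/50$ of its centre line. Hence in each pair the paths themselves also change order, strictly, during that time.

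**Step 3: Running the life cycle.** Lemma 4.3.2(i), applied to $\phi_1$ and $\pi$ on $[-6T,-5T]$, shows that $\pi$ is occupied from time $-5T$ on. Part (ii), applied to $\psi$ and $\pi$ on $[-5T,-4T]$, shows that $\pi$ is mated from time $-4T$ on. Part (iii), applied to $\phi$ and $\pi$ on $[-4T,-3T]$, shows that $\phi$ is occupied from time $-3T$ on. $\blacksquare$

**Proof of Proposition 4.3.1.** By Lemma 4.3.3, choose $m$ with $\sum_{k\ge m}P(G_k^c)\le\epsilon$. Put $M=\lceil2vT_m\rceil$.

For $n>m$, start the process from the full state at time $-3T_n$. On $\bigcap_{k=m}^nG_k$, condition $(*_n)$ holds because every nest is occupied at the starting time. Repeated use of Lemma 4.3.4 then gives $(*_m)$.

At time $-3T_m$, the $(m,2,5T_m)$-path is within $vT_m/100$ of $-vT_m$, and the $(m,-2,-5T_m)$-path is within $vT_m/100$ of $vT_m$. Both are occupied. Shifting time, we obtain
$$P\big(\bar\xi_{3(T_n-T_m)}\text{ has a male in }[-M,-1]\text{ and a female in }[1,M]\big)\ge1-\epsilon.$$
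This event depends on finitely many sites, so we may let $n\to\infty$. $\blacksquare$

**Proof of Theorem 2.2.1(b).** Take $\epsilon=1/2$ in Proposition 4.3.1. By translation invariance, $M\rho(\lambda_c)\ge1/2$. $\blacksquare$

## 4.4 Size of the Jump and Finite Populations

**Proof of Theorem 2.2.1(c).** Take $M$ from Proposition 4.3.1 with $\epsilon/3$ in place of $\epsilon$, and let $R\ge2M$. Choose $h>0$ so small that, with probability more than $1-\epsilon/3$, there is no death mark in $[-M,M]$ during $[0,h]$.

Start the process from $\bar\xi_\infty$. Suppose there is a male at some $y\in[-M,-1]$ and a female in $[1,M]$, and that no such death mark occurs. Every site of $[y,0]$ is within distance $R$ of the female. So site 0 is occupied at time $h$ if two-parent arrows occur in order along $y\to y+1\to\cdots\to0$ during $[0,h]$.

For large $\beta$, this last event has probability more than $1-\epsilon/3$, uniformly in $y$. By stationarity, $\rho(\lambda_c)>1-\epsilon$. $\blacksquare$

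**Proof of Theorem 2.2.1(d).** For translation invariant, finite range, attractive spin systems with an absorbing empty state, the set of rates at which the process survives from a finite set is open [Bezuidenhout and Gray 1994]. Together with Corollary 3.1.2, this shows that the one-sided contact process at $\lambda_c$ dies out from any finite set.

Start $\xi$ from a finite population, which then stays finite at all times. As in Step 1 of Lemma 4.2.1, the females are bounded on the right by a process tending to $-\infty$, and the males are bounded on the left by a process tending to $+\infty$. So after a finite time the two sexes are more than distance $R$ apart, and they remain so. From then on there is no mating and no two-parent birth.

After that time the mated males form a one-sided contact process, so they die out. Once they are gone, the fast males form a one-sided contact process run at twice the speed, and they die out. The virgins then die out for the same reason. The females are treated identically. $\blacksquare$

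**Remark 4.4.1.** The set of birth rates at which our model has a nontrivial stationary distribution is the closed half line $[\lambda_c,\infty)$. So among systems satisfying (PM 1–3), having such a distribution is not an open condition, even for $d=1$. In particular, no block construction with a single block size could prove part (b), since it would also work for slightly smaller $\lambda$.

**Remark 4.4.2.** The proof uses the fact that fast and slow particles have the same ratio $\lambda$ of birth rate to death rate, so that all four floors become critical together. We do not claim that the jump persists when the floors are given different ratios. Nor does the theorem decide the order of the transition for particular models such as the quadratic contact process on $\mathbb Z^2$ or the models of [Yu 2005].

# Bibliography

[Bezuidenhout and Gray 1994] Critical attractive spin systems. C. Bezuidenhout and L. Gray. Ann. Probab. 22 (1994), 1160–1194.

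[Bezuidenhout and Grimmett 1990] The critical contact process dies out. C. Bezuidenhout and G. Grimmett. Ann. Probab. 18 (1990), 1462–1482.

[Chatterjee and Durrett 2013] A first order phase transition in the threshold $\theta\ge2$ contact process on random $r$-regular graphs and $r$-trees. S. Chatterjee and R. Durrett. Stochastic Process. Appl. 123 (2013), 561–578.

[Dickman and Tomé 1991] First-order phase transition in a one-dimensional nonequilibrium model. R. Dickman and T. Tomé. Phys. Rev. A 44 (1991), 4833–4838.

[Duminil-Copin, Tassion and Teixeira 2018] The box-crossing property for critical two-dimensional oriented percolation. H. Duminil-Copin, V. Tassion and A. Teixeira. Probab. Theory Related Fields 171 (2018), 685–708.

[Durrett 1980] On the growth of one dimensional contact processes. R. Durrett. Ann. Probab. 8 (1980), 890–907.

[Durrett 1995] Ten lectures on particle systems. R. Durrett. Lecture Notes in Mathematics 1608, Springer, Berlin, 1995.

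[Durrett 2026a] Discontinuous phase transitions in the one-dimensional pair and triplet creation processes. R. Durrett. arXiv:2608.29878.

[Durrett 2026b] Continuous phase transitions in the $k$-creation process without stirring in $d=1$. R. Durrett. arXiv:2609.35320.

[Durrett and Neuhauser 1994] Particle systems and reaction-diffusion equations. R. Durrett and C. Neuhauser. Ann. Probab. 22 (1994), 289–333.

[Fontes and Schonmann 2008] Threshold $\theta\ge2$ contact processes on homogeneous trees. L. R. Fontes and R. H. Schonmann. Probab. Theory Related Fields 141 (2008), 513–541.

[Hammersley 1974] Postulates for subadditive processes. J. M. Hammersley. Ann. Probab. 2 (1974), 652–680.

[Hinrichsen 2000] First-order transitions in fluctuating 1+1-dimensional nonequilibrium systems. H. Hinrichsen. arXiv:cond-mat/0006212.

[Holley and Liggett 1978] The survival of contact processes. R. Holley and T. M. Liggett. Ann. Probab. 6 (1978), 198–206.

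[Kesten 1973] Contribution to the discussion of "Subadditive ergodic theory" by J. F. C. Kingman. H. Kesten. Ann. Probab. 1 (1973), 903.

[Liu, Guo and Evans 2007] Quadratic contact process: phase separation with interface-orientation-dependent equistability. D.-J. Liu, X. Guo and J. W. Evans. Phys. Rev. Lett. 98 (2007), 050601.

[Park 2009] Absence of the discontinuous transition in the one-dimensional triplet creation model. S.-C. Park. Phys. Rev. E 80 (2009), 061103.

[Swart 2018] A simple proof of exponential decay of subcritical contact processes. J. M. Swart. Probab. Theory Related Fields 170 (2018), 1–9.

[Toninelli and Biroli 2008] A new class of cellular automata with a discontinuous glass transition. C. Toninelli and G. Biroli. J. Stat. Phys. 130 (2008), 83–112.

[Toninelli, Biroli and Fisher 2006] Jamming percolation and glass transitions in lattice models. C. Toninelli, G. Biroli and D. S. Fisher. Phys. Rev. Lett. 96 (2006), 035702.

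[Yu 2005] Equilibrium states of two stochastic models in mathematical ecology. F. Yu. Ph.D. thesis, University of British Columbia, 2005. arXiv:math/0703135.
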